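\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Loss of dynamical entropy by rotation in rough hard-disk systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that rotation lowers the Kolmogorov-Sinai entropy of rough hard disks. We prove this for two disks in a large periodic box and determine the size of the effect. If $\kappa$ is the reduced moment of inertia, the entropy and the maximum Lyapunov exponent per collision fall below their smooth-disk values by at least $\Delta(\kappa)=\frac12\ln(1+\kappa)+2-2\arctan(\sqrt\kappa)/\sqrt\kappa$ in the dilute limit. This deficit is exact for the growth of perturbations over a diverging number of collisions. It is also exact at infinite times, if the tangent vectors are subject to random errors, which may be stretched-exponentially small. For any number of disks and any density we derive an explicit upper bound on the entropy. With tangent-space errors of any fixed small size, the leading low-density term of this bound is attained, uniformly in the system size. Neither ergodicity nor molecular chaos is assumed.
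\end{abstract}
\maketitle

\section{Introduction}

Collisions between convex particles amplify small displacements in phase space. The amplification rates are the Lyapunov exponents, and the sum of the positive ones is the Kolmogorov-Sinai entropy $h_{KS}$. For a dilute gas of $N$ smooth disks, kinetic theory gives
\begin{equation}
h_{KS}/N=A'\nu\,[-\ln\rho+B'+\cdots],\qquad A'=\tfrac12 ,
\label{kin}
\end{equation}
where $\rho$ is the reduced density and $\nu$ the collision frequency of a particle \cite{vBDPD,deWijn}. Two smooth disks in a periodic box are equivalent to the Sinai billiard. In that case the constant term was computed by Dahlqvist \cite{Dahlqvist}, and the underlying limit theorem was proved by Boca and Zaharescu \cite{BZ}.

Much less is known if the particles rotate. The simplest model is the rough disk, for which a collision reverses the relative velocity of the surfaces in contact \cite{CC}. Van Meel and Posch \cite{vMP} simulated rough-disk fluids and found that $h_{KS}$ decreases with the moment of inertia. In dilute gases the maximum exponent decreases too. They expected an expansion like Eq.~(\ref{kin}) to remain valid, and left the size of the reduction unexplained. Lund, Murugan and Shock \cite{LMS} recently observed a similar reduction in simulations of billiards with spin. They traced it to the rotation of perturbations into the spin direction. To our knowledge, no formula for the reduction and no proof of it has been given.

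The usual tools for smooth disks do not apply. The rough dynamics is not Hamiltonian \cite{BP}, and a collision may focus a beam of trajectories instead of dispersing it. The two-disk system, also known as the no-slip Sinai billiard \cite{BG}, has linearly stable periodic orbits \cite{Wojtkowski}, even at arbitrarily low density \cite{CFZ}. The situation resembles that of the standard map. For that map, Blumenthal, Xue and Young \cite{BXY} showed that extremely weak noise suffices to determine the Lyapunov exponent, an idea which we borrow below. Positive entropy without noise was established only recently \cite{OpenAI,Slijepcevic}, by arguments written for that two-dimensional map.

Here we use the fact that a \emph{reduction} of entropy can be proved without controlling the cancellations caused by focusing. It is enough to have an upper bound for rough disks which is accurate in the constant term. In Sec.~\ref{model} we put the collision map and its linearization into a convenient form. Section~\ref{results} contains the results and their proofs, first for two disks and then for fluids of arbitrary size. In Sec.~\ref{concl} we discuss what remains open.

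\section{Rough hard-disk model}
\label{model}

\subsubsection*{Phase space dynamics}

We consider $N$ disks of unit mass, diameter $\sigma$ and moment of inertia $I=\kappa\sigma^2/4$, with $0\le\kappa\le1$. They move in a periodic square of side $L>2\sigma$, and $\rho=N\sigma^2/L^2$. When disks $i$ and $j$ collide, their separation is $\vec q=\vec q_j-\vec q_i=\sigma\vec n$, with $\vec n=(\cos\theta,\sin\theta)$. Let $\vec z$ be the unit normal of the plane and $\vec t=\vec z\times\vec n$. We combine the relative velocity and the total spin into a three-dimensional vector,
\[
\vec V=\vec u+w\vec z,\qquad \vec u=\vec v_j-\vec v_i,\qquad w=\sqrt I\,(\omega_i+\omega_j).
\]
The unit vectors
\[
\vec e=\frac{\vec t+\sqrt\kappa\,\vec z}{\sqrt{1+\kappa}},\qquad
\vec f=\frac{\vec z-\sqrt\kappa\,\vec t}{\sqrt{1+\kappa}}
\]
describe rolling and slipping, respectively. The collision rule of Refs.~\cite{CC,vMP} leaves $\vec v_i+\vec v_j$ and $\omega_i-\omega_j$ unchanged, and it rotates $\vec V$ by $\pi$ about $\vec e$. Thus $\vec V'=U\vec V$ with $U=2\vec e\,\vec e^{\,T}-1$, where a prime denotes a value after the collision. In components,
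\begin{equation}
u_n'=-u_n,\qquad u_t'=cu_t+sw,\qquad w'=su_t-cw,
\label{coll}
\end{equation}
with $c=(1-\kappa)/(1+\kappa)$ and $s=2\sqrt\kappa/(1+\kappa)$. For $\kappa=0$ the variable $w$ decouples and the disks are smooth.

\subsubsection*{Tangent space dynamics}

A perturbed trajectory collides with a delay $-\delta q_n/u_n$, at a contact angle which is shifted by
\[
\delta\theta=\frac{u_n\delta q_t-u_t\delta q_n}{\sigma u_n}.
\]
The linearized collision map is therefore
\begin{equation}
\delta\vec q\,'=\delta\vec q-2\vec n\,\delta q_n+\vec t\,\frac{u_t'-u_t}{u_n}\,\delta q_n,\qquad
\delta\vec V'=U\delta\vec V+\vec K\,\delta\theta .
\label{lin}
\end{equation}
The center-of-mass perturbations and $\delta\omega_i-\delta\omega_j$ do not change. We call $\vec K=(dU/d\theta)\vec V$ the kick. Since $U$ is a proper rotation whose axis turns about $\vec z$,
\begin{equation}
\vec K=\vec z\times U\vec V-U(\vec z\times\vec V)=(\vec z-U\vec z)\times\vec V'
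=\frac{2}{\sqrt{1+\kappa}}\,\vec f\times\vec V'.
\label{K}
\end{equation}

\subsubsection*{Equilibrium averages}

We use the canonical ensemble at unit temperature. The collision frequency $\nu$ does not depend on $\kappa$. We write it as $\nu=2\sqrt\pi\,\rho g/\sigma$, which defines the contact value $g$ of the pair distribution.

Brackets denote the average over collisions, that is, over the Gibbs measure at contact weighted with $|u_n|$. This finite measure is invariant under the collision-to-collision map, and almost every trajectory is defined for all times. Under it, $|u_n|$ has the density $\frac12|u_n|e^{-u_n^2/4}$. The components of $\vec V$ along any two orthogonal directions normal to $\vec n$ are centered Gaussians of variance 2, independent of each other and of $u_n$.

As in Ref.~\cite{vMP}, $h_{KS}$ stands for the sum of the positive exponents. Because the system need not be ergodic, both $h_{KS}$ and the maximum exponent $\lambda_1$ are averaged over the ensemble. Their values per collision are
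\[
h(\kappa)=\frac{2h_{KS}}{N\nu},\qquad \chi(\kappa)=\frac{2\lambda_1}{N\nu}.
\]
The letter $C$ denotes positive numerical constants.

\subsubsection*{Reduction for two disks}

For $N=2$ the relative coordinate moves in a square lattice of scatterers of radius $\sigma$. We put $r=\sigma/L$, so that $\rho=2r^2$. Seven exponents vanish. They belong to the center of mass, the total momentum, $\omega_1-\omega_2$, the flow direction and $|\vec V|$. We may set $|\vec V|=1$, and $(u_t,w)$ is then uniformly distributed over the unit disk.

With $\vec b=\vec z\times\vec u/|\vec u|$, the three remaining tangent coordinates are
\[
\xi=\vec z\cdot(\vec u\times\delta\vec q)/\sigma,\qquad
Y=\vec b\cdot\delta\vec V,\qquad Z=(\vec V\times\vec b)\cdot\delta\vec V .
\]
We write $x=(\xi,y)$ with $y=(Y,Z)$. Since $\delta\theta=\xi/u_n$, a collision and a flight of length $\ell$ act by the matrices
\begin{equation}
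B:(\xi,y)\mapsto(-\xi,\;Oy+K\xi/u_n),\qquad
F:(\xi,Y,Z)\mapsto(\xi+\Lambda Y,Y,Z).
\label{BF}
\end{equation}
Here $\Lambda=\ell/\sigma$, the orthogonal matrix $O$ represents $U$, and $K$ contains the two components of the kick, with $|K|\le2$. The tangent map from just before the $j$th collision to just before the next one is $A_j=F_jB_j$. Its determinant is $\pm1$.

The length $\ell$ depends only on the point of departure and on the direction of $\vec u$. These are distributed as in the ordinary Sinai billiard, whatever the value of $\kappa$. In particular, for $r\le1/4$,
\begin{equation}
\Lambda\ge\frac1{2r},\qquad \av\Lambda=\frac{1-\pi r^2}{2r^2}.
\label{Lam}
\end{equation}

\subsubsection*{Random errors in tangent space}

Some of our lower bounds concern the following idealization of round-off errors. The reference trajectory is left exactly as it is. Just before each collision the tangent vectors are multiplied by
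\[
R=1+\epsilon G,
\]
where the entries of $G$ are uniform in $[-1,1]$, independent of each other, and drawn afresh each time. For two disks, $G$ is a $3\times3$ matrix acting on $x$. The version for $N$ disks is specified before Theorem 2. Quantities computed with errors carry a superscript $\epsilon$, and their averages include the errors.

\section{Results}
\label{results}

\subsection*{Entropy deficit of two rough disks}

Our main result involves the function
\begin{equation}
\Delta(\kappa)=\frac12\ln(1+\kappa)+2\left(1-\frac{\arctan\sqrt\kappa}{\sqrt\kappa}\right).
\label{Delta}
\end{equation}
It is strictly increasing and starts as $7\kappa/6$. Its value is $0.462$ for uniform disks ($\kappa=1/2$) and $0.776$ for rings ($\kappa=1$).

\medskip\noindent{\bf Theorem 1.} {\it Let $N=2$, fix $0<\kappa\le1$, and let $r\to0$.

(a) For the deterministic system,
\[
\chi(\kappa)\le h(\kappa)\le h(0)-\Delta(\kappa)+o(1),\qquad \chi(0)=h(0).
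\]

(b) For the deterministic system and $n=\lfloor r^{-1/20}\rfloor$,
\[
\frac1n\av{\ln\|A_n\cdots A_1\|}=h(0)-\Delta(\kappa)+o(1).
\]

(c) If $\exp(-r^{-1/25})\le\epsilon\le r$, then both $\chi^\epsilon(\kappa)$ and $h^\epsilon(\kappa)$ equal $h(0)-\Delta(\kappa)+o(1)$.}

\medskip
The proof also shows that $h(0)=\av{\ln\Lambda}+1+o(1)$. It is known that $\ln\av\ell-\av{\ln\ell}$ tends to $3\ln2-27\zeta(3)/2\pi^2$ \cite{Dahlqvist,BZ}. Hence the theorem gives the constants of Eq.~(\ref{kin}) for two disks as
\begin{equation}
A'=\frac12,\qquad B'(\kappa)=1-3\ln2+\frac{27\zeta(3)}{2\pi^2}-\Delta(\kappa)\approx0.565-\Delta(\kappa).
\label{Bprime}
\end{equation}
This is an upper bound in case (a) and an equality in case (c). At $\kappa=0$ it reduces to Dahlqvist's value.

The four parts of the proof are given in the following subsections.

\subsection*{Stretching by a single collision}

A long flight amplifies only $Y$. What matters is therefore the component $k^+=\vec K\cdot\vec b\,'$ of the kick. For the inverse dynamics the same role is played by $k^-=-U\vec K\cdot\vec b$. Indeed, $B^{-1}$ has the same form as $B$, with $O^T$ and $O^TK$ in place of $O$ and $K$, and
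\[
B_{21}=k^+/u_n,\qquad (B^{-1})_{21}=-k^-/u_n .
\]
From Eq.~(\ref{K}) and $U\vec f=-\vec f$ we have $-U\vec K=2\vec f\times\vec V/\sqrt{1+\kappa}$. Using $(\vec z\times\vec V)\cdot\vec b=|\vec u|$ and $(\vec t\times\vec V)\cdot\vec b=-wu_t/|\vec u|$, we find
\begin{equation}
k^-=\frac{2|\vec u|}{1+\kappa}\,\bigl(1+\sqrt\kappa\,pX\bigr),\qquad p=\frac{u_t}{|\vec u|},\quad X=\frac w{|\vec u|}.
\label{k}
\end{equation}
The same formula with primed variables gives $k^+$. Here $p$ is the reduced impact parameter. The bracket in Eq.~(\ref{k}) may vanish or be negative, which is the origin of focusing.

\medskip\noindent{\bf Lemma 1.} {\it The joint law of $(k^+,k^-,u_n)$ does not depend on $r$. Moreover,}
\begin{equation}
\av{\ln|k^\pm/u_n|}=1-\Delta(\kappa),\qquad
\mathrm{Prob}\bigl(|k^\pm|<\eta\ \text{or}\ |u_n|<\eta\bigr)\le C\eta^{1/2}\quad(\eta>0).
\label{lem1}
\end{equation}

\noindent{\it Proof.} Both $(u_t,w)$ and $(u_t',w')$ are uniform on the unit disk, so it suffices to treat $k^-$. The variables $p$ and $X$ are independent. The first is uniform on $(-1,1)$, and the second has the density $(2/\pi)(1+X^2)^{-2}$.

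For real $a$ and $\beta>0$, the Poisson integral of the logarithm gives
\[
\frac1\pi\int\frac{\ln|1+aX|}{\beta^2+X^2}\,dX=\frac{\ln(1+a^2\beta^2)}{2\beta}.
\]
Differentiating at $\beta=1$, we see that the mean of $\ln|1+aX|$ is $\frac12\ln(1+a^2)-a^2/(1+a^2)$. We set $a=\sqrt\kappa\,p$, average over $p$, and integrate the logarithm by parts:
\[
\av{\ln|1+\sqrt\kappa\,pX|}=\frac12\ln(1+\kappa)-2\int_0^1\frac{\kappa p^2\,dp}{1+\kappa p^2}
=\ln(1+\kappa)-\Delta(\kappa).
\]
In addition, $\av{\ln(|\vec u|/|u_n|)}=-\frac12\av{\ln(1-p^2)}=1-\ln2$. Inserting both results into Eq.~(\ref{k}) proves the first formula.

For the second formula we may assume $\eta\le1/4$. The variable $u_n^2$ is uniform on $(0,1)$, and $|\vec u|\ge|u_n|$. It is therefore enough to bound the probability of $|1+aX|<\eta^{1/2}$ for $0<|a|\le1$. This condition confines $X$ to an interval of length $2\eta^{1/2}/|a|$, on which $|X|\ge1/(2|a|)$. The density of $X$ is at most $Ca^4$ there, and the bound follows. $\square$

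\subsection*{Upper bounds on the exponents}

From now on $\eta=r^{1/5}$, and $0\le\epsilon\le r$. We introduce the two norms
\[
\|x\|_a=|\xi|+\eta^{-1}|y|,\qquad \|x\|_b=|Y|+\eta(|\xi|+|Z|).
\]
Equation~(\ref{BF}) gives
\[
\|Bx\|_b\le\frac{|k^+|+3\eta}{|u_n|}\,|\xi|+(1+\eta)|y|,\qquad
\|F^{\pm1}x\|_a\le|\xi|+\Lambda|Y|+\eta^{-1}(|Y|+|Z|).
\]
The first inequality also holds for $B^{-1}$, with $k^-$. Since $|u_n|\le1$ and $\Lambda\ge\eta^{-5}/2$, it follows that
\begin{equation}
\|B^{\pm1}x\|_b\le\frac{|k^\pm|+3\eta}{|u_n|}\,\|x\|_a,\qquad
\|F^{\pm1}x\|_a\le\Lambda(1+2\eta^3)\,\|x\|_b .
\label{norms}
\end{equation}
An error matrix $R^{\pm1}$ changes either norm by a factor $1+O(\epsilon/\eta)=1+O(\eta^4)$.

Let $\chi_1\ge\chi_2\ge\chi_3$ be the exponents per collision of an individual trajectory. They exist by Oseledets' theorem, since the logarithms of all the norms involved are integrable. Let a bar denote the time average along this trajectory, and put
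\[
\phi^\pm=\ln\Lambda+\ln\frac{|k^\pm|+3\eta}{|u_n|}.
\]
Applying Eq.~(\ref{norms}) to the product of the tangent maps and to its inverse, we obtain
\begin{equation}
\chi_1\le\overline{\phi^+}+O(\eta^3),\qquad -\chi_3\le\overline{\phi^-}+O(\eta^3).
\label{chi13}
\end{equation}

The three exponents add up to $O(\epsilon)$. The sum of the positive ones is thus at most $\max(\chi_1,-\chi_3)+O(\epsilon)$. By Lemma 1, replacing $|k^\pm|+3\eta$ by $|k^\pm|$ changes $\phi^\pm$ by $O(\eta^{1/2})$ in the mean. We write the maximum of two numbers as their mean plus half their distance, and average. This yields
\begin{equation}
h^\epsilon(\kappa)\le\av{\ln\Lambda}+1-\Delta(\kappa)+\tfrac12\av{|\overline\psi|}+O(r^{1/10}),\qquad
\psi=\ln|k^+/k^-| .
\label{upper}
\end{equation}
For $\chi^\epsilon(\kappa)$ the same bound holds without the term containing $\psi$.

For smooth disks $k^+=k^-=2|\vec u|$, so $\psi=0$. In this case $Z$ decouples, and the exponents are $\chi_1,0,-\chi_1$. A collision maps $(\xi,Y)$ to $-(\xi,\,Y+2|\vec u|\xi/|u_n|)$. Hence $-A_j$ acts on $(\xi,Y)$ by a matrix with positive entries, whose first diagonal entry exceeds $2\Lambda|\vec u|/|u_n|$. This is the classical dispersing mechanism, and it gives $\chi(0)\ge\av{\ln\Lambda}+1$. Together with Eq.~(\ref{upper}),
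\begin{equation}
\chi(0)=h(0)=\av{\ln\Lambda}+1+O(r^{1/10}).
\label{smooth}
\end{equation}

\subsection*{The central direction}

The term with $\overline\psi$ in Eq.~(\ref{upper}) allows for a positive middle exponent. Lemma 1 gives $\av\psi=0$, but without ergodicity this does not imply $\overline\psi=0$. The following lemma removes the term and completes the proof of Theorem 1(a).

\medskip\noindent{\bf Lemma 2.} {\it For fixed $0<\kappa\le1$, $\av{|\overline\psi|}\to0$ as $r\to0$.}

\medskip
We set $L=1$ and use a theorem of Marklof and Str\"ombergsson about a single flight, which does not involve any collision law (Theorem 4.4 of Ref.~\cite{MS1}, with the kernel computed in Ref.~\cite{MS2}; see also Ref.~\cite{CG}).

\smallskip
{\it Let rays leave a scatterer with a direction $\alpha$ distributed uniformly in an interval, and with an exit parameter $p'(\alpha)\in(-1,1)$ which is a continuous function of $\alpha$. Let $p$ be the impact parameter at the next scatterer. As $r\to0$, the triple $(\alpha,r\ell,p)$ converges in law. The limit of $r\ell$ has a probability density on $(0,\infty)$. Given $\alpha$, the limit of $p$ has the probability density $\Pi(p|p'(\alpha))$, where}
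\[
\Pi(p|p')=\frac{6}{\pi^2|p-p'|}\,\ln\frac{1+p_*}{1+p_*-|p-p'|},\qquad p_*=\max(|p|,|p'|).
\]
This expression is the kernel of Ref.~\cite{MS2} integrated over the path length. We only need that it is continuous and strictly positive on $(-1,1)^2$.

We iterate this result by cutting beams into pieces, as was done in Ref.~\cite{MS3} for particles without spin. The new elements are the variable $w$ and the folds of the scattering map.

\medskip\noindent{\it Proof of Lemma 2.} By Eq.~(\ref{coll}), the outgoing pair $(w',p')$ and the deflection angle $\alpha'-\alpha=\vartheta(w,p)$ are analytic functions of $(w,p)\in(-1,1)^2$. At fixed $\vec V$ we have $\partial\alpha'/\partial\theta=k^+/|\vec u\,'|$. At $p=0$, Eqs.~(\ref{coll}) and (\ref{k}) show that $k^+$ is a positive multiple of $u_n^2+s\sqrt\kappa\,w^2>0$. For every $w$, the zeros of $\partial_p\vartheta(w,\cdot)$ are therefore isolated.

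We define a Markov chain on the pairs $(w,p)$ as follows. From $(w,p)$ compute $(w',p')$. The next state consists of $w'$ and an impact parameter drawn from $\Pi(\cdot|p')$.

\smallskip
{\it Step 1: convergence to the chain.} Consider a sequence $r\to0$, and for each $r$ a beam with $\alpha$ uniform in a fixed closed interval. Assume that the initial data $w_r(\alpha)$ and $p'_r(\alpha)$ are uniformly Lipschitz and converge uniformly to functions $w(\alpha)$ and $p'(\alpha)$ with values in $(-1,1)$. We claim that the states $(w_j,p_j)$ at the next $n$ collisions converge in law to those of the chain, started from $w(\alpha)$ and $\Pi(\cdot|p'(\alpha))$. For any given $n$, approximation by step functions extends this claim to densities of $\alpha$ which converge in $L^1$.

The impact parameter of a ray with respect to the lattice point $\vec m$, in the direction $\alpha_m$, is
\[
p_m(\alpha)=p'_r(\alpha)-\frac{|\vec m|}r\sin(\alpha-\alpha_m).
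\]
If $\vec m$ lies ahead and $|p_m|\le2$, then
\begin{equation}
\frac{dp_m}{d\alpha}=-\frac{|\vec m|}r\,[1+O(r)].
\label{slope}
\end{equation}

Let first $n=1$ and $\delta=\sup|p'_r-p'|$. We compare the rays with exit parameters $p'_r$ and $p'$ up to a distance $D/r$. They can hit different scatterers only if $|p_m|$ is within $\delta$ of 1 for some $|\vec m|\le D/r+1$. By Eq.~(\ref{slope}), the directions for which this happens have total length $O(\sum_m\delta r/|\vec m|)=O(\delta D)$. This tends to zero for each fixed $D$. The quoted theorem therefore applies to the beams $p'_r$ as well, which settles $n=1$.

Now assume the claim for $n-1$. Cut the beam at all directions which are tangent to a scatterer with $|\vec m|\le D/r$. This produces $O(D^2/r^2)$ pieces. Discard the pieces whose target does not satisfy $1/(Dr)\le|\vec m|\le D/r$. By the quoted theorem, their limiting probability tends to zero as $D\to\infty$. On each remaining piece, $p_1$ sweeps an interval $J$. Discard also the pieces with $|J|<\delta$, where $\delta>0$ is now a small fixed number. By Eq.~(\ref{slope}), their total length is $O(\delta D^3)$.

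On a retained piece, $p_1$ is uniform on $J$ up to a factor $1+O(r)$. The derivatives of $\alpha$ and $w_1$ with respect to $p_1$ are $O(Dr^2)$. Choose one retained piece for each $r$, and pass to a subsequence along which $\alpha$, $w_1$ and $J$ converge to $\alpha_0$, $w_0$ and $J_0$. Remove from $J_0$ arbitrarily small neighborhoods of its ends and of the zeros of $\partial_p\vartheta(w_0,\cdot)$. Finitely many intervals are left. On each of them the map $p_1\mapsto\alpha'$ and its derivative converge uniformly to $\alpha_0+\vartheta(w_0,\cdot)$ and its derivative, which is bounded away from zero. The outgoing rays thus form beams to which the induction hypothesis applies.

Let $f_1,\dots,f_n$ be bounded continuous functions of $(w,p)$. Let $\Phi(w_1,p_1)$ be the expectation of $\prod_{j\ge2}f_j(w_j,p_j)$ for the chain started at $(w_1,p_1)$. It is bounded and continuous, because $\Pi$ is continuous and normalized. We have shown that the means of $\prod_{j\ge1}f_j$ and of $f_1\Phi$ over the chosen pieces differ by $o(1)$. Since the choice was arbitrary, this holds uniformly over all retained pieces. We sum over the pieces and apply the case $n=1$ to $f_1\Phi$. Letting $\delta\to0$ and then $D\to\infty$ proves the claim.

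In equilibrium, $\alpha$ is uniform and independent of $(w,p')$. The collision measure is thus a mixture of beams with constant $w$ and $p'$. Consequently, the equilibrium process $(w_j,p_j)$ converges to a stationary version of the chain. Its one-point law is the same as for $r>0$.

\smallskip
{\it Step 2: the chain is ergodic.} An invariant event of a stationary Markov chain is described by a function $f$ of the state with $f(w_1,p_1)=f(w_2,p_2)$ almost surely. Since $\Pi>0$, such a function depends on $w$ only. By Eq.~(\ref{coll}), the pair $(w,w')$ has a positive density on the ellipse
\[
w^2+2cww'+w'^2<s^2 .
\]
For $\kappa>0$ this is a connected open set, and it projects onto all of $(-1,1)$. On any rectangle inside it, the equation $f(w)=f(w')$ forces $f$ to be constant almost everywhere on both sides of the rectangle. Hence $f$ is constant almost everywhere.

\smallskip
{\it Step 3.} For every $n$ we have $\av{|\overline\psi|}\le\av{|n^{-1}\sum_{j=1}^n\psi(w_j,p_j)|}$. The function $\psi$ can be approximated in $L^1$ by bounded continuous functions, with respect to a law which does not depend on $r$. By Step 1, the right-hand side therefore converges to its value for the chain as $r\to0$. By Step 2 and the ergodic theorem, that value tends to $|\av\psi|=0$ as $n\to\infty$. $\square$

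\subsection*{Lower bounds on the exponents}

We now prove parts (b) and (c) of Theorem 1. Call a collision regular if $|k^+|\ge\eta$ and $|u_n|\ge\eta$. Let $x$ lie in the cone $|y|\le\eta^2|\xi|$ just before a regular collision. After the collision,
\[
|Y'|\ge(1-\eta)\,|k^+/u_n|\,|\xi|,\qquad |y'|\le3|\xi|/\eta .
\]
Since $\Lambda|k^+/u_n|\ge\eta^{-4}/2$, the vector $(\xi'',y'')$ at the end of the next flight satisfies, for small $r$,
\[
|\xi''|\ge(1-2\eta)\,\Lambda\,|k^+/u_n|\,|\xi|,\qquad |y''|\le12\eta^3|\xi''| .
\]
An error matrix with $\epsilon\le\eta^5$ changes $\xi''$ by a factor $1+O(\eta^5)$ and leaves the vector inside the cone.

Put $P=A_nR_{n-1}\cdots R_1A_1$ and $\phi=\ln(\Lambda|k^+/u_n|)$. If all $n$ collisions are regular, we start from $x=(1,0,0)$ and obtain
\[
\ln\|P\|\ge\sum_{j=1}^n\phi_j-Cn\eta .
\]
By Lemma 1, the exceptional event has probability at most $Cn\eta^{1/2}$. On that event the determinant still gives $\ln\|P\|\ge-Cn\epsilon$.

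The function $\ln^2(e\Lambda)$ is concave for $\Lambda\ge1$. Equation~(\ref{Lam}) and Lemma 1 therefore imply $\av{\phi^2}\le C\ln^2(1/r)$. The Cauchy-Schwarz inequality now yields
\begin{equation}
\frac1n\av{\ln\|P\|}\ge\av{\ln\Lambda}+1-\Delta(\kappa)-C\eta-C(n\eta^{1/2})^{1/2}\ln(1/r).
\label{lower}
\end{equation}
For $n=\lfloor r^{-1/20}\rfloor$ the error terms tend to zero. The opposite inequality follows from Eq.~(\ref{norms}), because the passage to the Euclidean norm costs only $n^{-1}\ln(C/\eta)$. With $\epsilon=0$ and Eq.~(\ref{smooth}), this proves (b).

For (c), divide the trajectory into blocks of $n$ collisions. Each block acts as $PR_0$, where $R_0$ is the error matrix in front of its first collision. Fix the trajectory and all the other errors. Let $x$ be the normalized incoming vector, and let $a$ be a unit vector with $|Pa|=\|P\|$. Then
\[
|PR_0x|\ge\|P\|\,|a\cdot R_0x|,\qquad a\cdot R_0x=a\cdot x+\epsilon\sum_{i,j}a_ix_jG_{ij}.
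\]
At least one of the coefficients $|a_ix_j|$ is $1/3$ or larger. Hence $a\cdot R_0x$ has a density bounded by $3/(2\epsilon)$, and the mean of $\ln|a\cdot R_0x|$ is at least $\ln\epsilon-C$. Summing over the blocks and using stationarity, we find
\[
h^\epsilon\ge\chi^\epsilon\ge\frac1n\av{\ln\|P\|}-\frac{\ln(1/\epsilon)+C}{n}.
\]
The last term is $O(r^{1/100})$ in the stated range of $\epsilon$. Equations~(\ref{upper}), (\ref{smooth}) and (\ref{lower}) and Lemma 2 then give (c). $\square$

\subsection*{Fluids of arbitrary size and density}

For general $N$ we put $\tau=2/\nu$ and use the Euclidean norm in the coordinates
\[
(\delta\vec q_i/\tau,\ \delta\vec v_i,\ \sqrt I\,\delta\omega_i),\qquad i=1,\dots,N.
\]
If errors are present, an independent $5\times5$ matrix $1+\epsilon G$ acts on these coordinates for each of the two collision partners. We abbreviate
\[
\gamma=\frac\kappa{1+\kappa},\qquad \mu=\frac2{\rho g\sqrt{1+\kappa}}.
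\]

\noindent{\bf Theorem 2.} {\it For every $N\ge2$, every density and $0\le\kappa\le1$, the deterministic system satisfies
\begin{equation}
\frac{h_{KS}}N\le\frac\nu2\Bigl[1+\ln(1+\sqrt\gamma)+\arsinh\mu\Bigr].
\label{allN}
\end{equation}
With errors of size $0<\epsilon\le1/10$,
\begin{equation}
\ln\mu-10\ln(1/\epsilon)-C\ \le\ h^\epsilon(\kappa)\ \le\ 1+\ln(1+\sqrt\gamma)+\arsinh\mu+C\epsilon ,
\label{allNeps}
\end{equation}
where $C$ does not depend on $N$, $\rho$, $\kappa$ or $\epsilon$.}

\medskip
Since $(1+\sqrt\gamma)\sqrt{1-\gamma}\le3\sqrt3/4$, the bracket in Eq.~(\ref{allN}) is at most $-\ln(\rho g)+2.65$ for small $\rho g$. Thus the additional rotational exponents cannot raise the coefficient $A'$ in Eq.~(\ref{kin}) above $1/2$. For any fixed $\epsilon$, Eq.~(\ref{allNeps}) gives
\[
h^\epsilon_{KS}/N=\tfrac12\nu\,[-\ln(\rho g)+O(1)]
\]
at low density, uniformly in $N$ and $\kappa$. In this sense $A'=1/2$ also holds in the thermodynamic limit.

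\medskip\noindent{\it Proof of the upper bounds.} For a matrix $M$, let ${\cal E}(M)=\max_{k\ge0}\ln\|\wedge^kM\|$. This is the sum of the logarithms of those singular values which exceed one. It is subadditive under products, and its mean growth rate along the flow is $h_{KS}$. A shear $1+S\,ad^{\,T}$, with orthonormal vectors $a$ and $d$, has ${\cal E}=\arsinh(|S|/2)$.

Free flight for a time $t$ consists of $2N$ shears of strength $t/\tau$ in orthogonal planes. It contributes at most $Nt/\tau=N\nu t/2$, which is on average one unit per collision.

A collision acts nontrivially only on the orthonormal coordinates $\delta\vec q/(\sqrt2\,\tau)$ and $\delta\vec V/\sqrt2$. By Eq.~(\ref{lin}), it is the product of a velocity shear, an orthogonal map and a position shear. Write $V_e=\vec e\cdot\vec V$ and $V_f=\vec f\cdot\vec V$. By Eqs.~(\ref{coll}) and (\ref{K}), the two shears have the strengths
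\[
S_1=\frac{\tau|\vec K||\vec u|}{\sigma|u_n|}
=\frac{2\tau\,(u_n^2+V_e^2)^{1/2}\,|\vec u|}{\sigma\sqrt{1+\kappa}\,|u_n|},\qquad
S_2=\frac{|u_t'-u_t|}{|u_n|}=\frac{2\sqrt\gamma\,|V_f|}{|u_n|}.
\]

For the first shear we use $(u_n^2+V_e^2)^{1/2}|\vec u|\le u_n^2+(V_e^2+u_t^2)/2$, together with $\av{|u_n|}=\sqrt\pi$ and $\av{1/|u_n|}=\sqrt\pi/2$. This gives
\[
\av{S_1/2}\le\frac{2\sqrt\pi\,\tau}{\sigma\sqrt{1+\kappa}}=\mu .
\]
By concavity, $\av{\arsinh(S_1/2)}\le\arsinh\mu$.

For the second shear, the angle $\varphi$ defined by $\tan\varphi=|V_f/u_n|$ has the density $\cos\varphi$ on $(0,\pi/2)$. Therefore
\[
\av{\arsinh(S_2/2)}=\int_0^{\pi/2}\arsinh(\sqrt\gamma\tan\varphi)\cos\varphi\,d\varphi=\ln(1+\sqrt\gamma),
\]
as one checks by differentiating with respect to $\sqrt\gamma$. Adding the three contributions proves Eq.~(\ref{allN}). Each error matrix adds at most $25\epsilon$ to ${\cal E}$.

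\medskip\noindent{\it Proof of the lower bound.} Let $W$ be a polynomial of degree at most five in the entries of a $5\times5$ matrix, and let $\|R_*\|\le1$. Averaging over $G$, we have
\begin{equation}
\av{\ln|W(1+\epsilon G)|}\ge\ln|W(R_*)|-5\ln(1/\epsilon)-C .
\label{poly}
\end{equation}
To see this, let $Q$ be the largest modulus of a coefficient of the polynomial $G\mapsto W(1+\epsilon G)$. Evaluation at $G=(R_*-1)/\epsilon$ gives $|W(R_*)|\le C\epsilon^{-5}Q$. On the other hand, the left-hand side of Eq.~(\ref{poly}) is at least $\ln Q-C$. For one variable this follows by splitting the polynomial into linear factors, and for several variables by treating them in turn.

Now fix a stretch of the reference trajectory, and let $M$ be its tangent map. By the Cauchy-Binet formula, an $N\times N$ minor of $M$ has degree at most five in each error matrix. Equation~(\ref{poly}) allows us to replace the error matrices, one at a time, by matrices of our choice. The cost is $10\ln(1/\epsilon)+C$ per collision.

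At a collision of $i$ and $j$ we choose two unit input vectors. The vector $a_i$ is the displacement $\delta\vec q_i=\tau\vec b$, and $a_j$ is the velocity perturbation $\delta\vec v_j=\vec n$. By Eq.~(\ref{lin}), they have the following effects:
\begin{itemize}
\item The input $a_i$ produces a kick which is shared equally by the two disks. Its part in the velocity and spin coordinates of $j$ has the length $S_1/2$. Let $d_j$ be the unit vector along this part.
\item The input $a_j$ produces only $\delta\vec v_i\,'=\vec n$. Let $d_i$ be this unit vector.
\end{itemize}
The $2\times2$ matrix of the collision from the inputs $(a_i,a_j)$ to the components along $(d_i,d_j)$ is
\[
\begin{pmatrix}*&1\\ S_1/2&0\end{pmatrix},
\]
and its determinant is $-S_1/2$.

For each collision partner $l$ we take $R_*=a_l\,d^{\,T}$. Here $d$ is the vector $d_l$ from the previous collision of this disk, or a fixed unit velocity vector if there was none. Free flight does not change the component along $d$, since $d$ has no position part. The $N\times N$ minor between the initial and the final vectors $d$ thus equals $\pm\prod(S_1/2)$, where the product runs over all collisions.

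The logarithm of the modulus of such a minor is a lower bound for ${\cal E}(M)$. Averaging over trajectories, we conclude that
\[
h^\epsilon\ge\av{\ln(S_1/2)}-10\ln(1/\epsilon)-C .
\]
Finally, $S_1/2\ge\mu|\vec u|/(2\sqrt\pi)$, and $\av{\ln|\vec u|}$ is a finite numerical constant. $\square$

\section{Conclusions}
\label{concl}

For two disks at low density, the reduction of the entropy and of the maximum exponent seen in the simulations of Ref.~\cite{vMP} is now a theorem for the deterministic dynamics, for every moment of inertia.

The two terms of $\Delta(\kappa)$ have different origins. By Eq.~(\ref{K}), the length of the kick is distributed as for smooth disks, except for a factor $(1+\kappa)^{-1/2}$. This accounts for $\frac12\ln(1+\kappa)$. In addition, the kick is tilted away from the only direction which free flight amplifies. The mean logarithmic loss from this tilt is the second term of Eq.~(\ref{Delta}). It gives a quantitative form to the mechanism proposed in Ref.~\cite{LMS}. Neither effect changes the coefficient of $\ln\rho$, and Theorem 2 shows that rotation cannot increase this coefficient in a fluid of any size.

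Two questions remain open. First, our lower bounds at infinite times require random errors in tangent space. We have not proved that $h_{KS}$ is positive without them. This would presumably require an extension of Refs.~\cite{OpenAI,Slijepcevic} to a singular map with a central direction. Second, Eq.~(\ref{Bprime}) is specific to two disks. In a larger system the constant $B'$ involves correlations between the perturbations of different particles, even for smooth disks \cite{deWijn}. Theorem 2 bounds this constant, but it does not determine its variation with $\kappa$.

\end{document}
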